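\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HA}{{\sf HA}}
\newcommand{\PA}{{\sf PA}}
\newcommand{\CT}{{\sf CT}}
\newcommand{\T}{{\sf T}}
\newcommand{\U}{{\sf U}}
\newcommand{\IPC}{{\sf IPC}}
\newcommand{\IQC}{{\sf IQC}}
\newcommand{\CQC}{{\sf CQC}}
\newcommand{\GL}{{\sf GL}}
\newcommand{\GLP}{{\sf GLP}}
\newcommand{\ILM}{{\sf ILM}}
\newcommand{\sL}{{\sf s}\Lambda}
\newcommand{\Prov}{{\sf Prov}}
\newcommand{\Tr}{{\sf Tr}}
\newcommand{\PL}{\mathcal{PL}}
\newcommand{\Lan}{\mathcal{L}}
\newcommand{\Ty}{\mathcal{T}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\lr}{\leftrightarrow}
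\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\sla}{{\mid}}

\begin{document}
\title{Provability Logics of Semi-Classical Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n\geq 1$, let $\T_n$ be Heyting Arithmetic together with the law of excluded middle for $\Sigma_n$-formulas. We axiomatize the provability logic of $\T_n$. It does not depend on $n$, and it is the intuitionistic G\"odel--L\"ob logic with two more schemata: boxed formulas are decidable, and $\Box$ is closed under the admissible rules of intuitionistic logic. The same two schemata turn Japaridze's logic with modalities $[0],\dots,[m]$ into the polymodal provability logic of $\T_n$ for $m<n$, and turn $\ILM$ into the preservativity logic of $\T_n$ for $n\geq2$. For Heyting Arithmetic with a decidable truth predicate we obtain an intuitionistic version of the whole of $\GLP$. We also characterize the corresponding truth logics (see Table~\ref{table}). All of these logics are decidable.

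The results come from a single reduction to the classical completeness theorems.
\end{abstract}

\tableofcontents

\section{Introduction}

For background on provability logic we refer to \cite{AB,BV}. The second of these surveys discusses at length the problem of extending the classical theory to constructive arithmetic. Write $\PL(\U,\U')$ for the set of modal formulas all of whose interpretations are provable in $\U'$, when $\Box$ is read as provability in $\U$. The results closest to this paper are the following.
\begin{enumerate}
\item $\PL(\PA,\PA)=\GL$, and $\PL(\PA,\nat)$ is $\GL$ plus reflection \cite{Sol}.
\item The logic of the predicates ``provable in $\PA$ from true $\Pi_k$-sentences'' is $\GLP$ \cite{Jap,Ign,Bek}.
\item The interpretability logic of $\PA$ is $\ILM$ \cite{Ber,Sha}.
\item The propositional admissible rules of $\HA$ are those of $\IPC$ \cite{Vis99}, and Visser's rules form a basis for them \cite{Iem01}.
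\item The closed fragments of the provability logics of several constructive theories are known \cite{Vis02,Vis08}.
\item The $\Sigma_1$-provability logic of $\HA$ is decidable \cite{AM18,VZ}. Many relative provability logics of $\HA$, $\PA$ and their self-completions are characterized in \cite{Hard}.
\item $\PL(\HA,\HA)$ is axiomatized and decidable \cite{Moj}.
\item The constructive counterpart of interpretability is preservativity \cite{Vis02,Iem03}. Completeness of the logic proposed for $\HA$ is listed as open in \cite{Moj}.
\end{enumerate}

The standard scale between $\HA$ and $\PA$ is the hierarchy of semi-classical arithmetic \cite{ABHK,FK}, whose main levels are
\[
\T_n:=\HA+\{\forall\vec x\,(S\vee\neg S): S\in\Sigma_n\}\qquad(n\geq1).
\]
The first level $\T_1$ adds the arithmetical form of the limited principle of omniscience. Items 1 and 7 describe the two ends of this scale. {\em What is the provability logic of the theories in between?} As far as we know, it has not been determined for any $\T_n$. It cannot be read off from the ends: it is properly contained in $\GL$ and incomparable with the logic of $\HA$ (Remark~\ref{incomparable}). Nor do we know of an earlier arithmetical completeness theorem for an intuitionistic version of $\GLP$.

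We answer the question for every $n\geq1$, and prove the analogues of items 2 and 3 as well (Theorems~\ref{main} and~\ref{omega}). In each case the logic is obtained from the classical one by keeping the modal axioms, weakening the propositional base to $\IPC$, and adding
\[
\Box A\vee\neg\Box A\qquad\text{and}\qquad \Box A\to\Box B\quad\text{for admissible rules }A/B\text{ of }\IPC,
\]
together with their analogues for the other modal operators.

The proof is a reduction of one arithmetical completeness theorem to another. As in \cite{AM15,Hard}, it has two halves: a translation $\varphi\mapsto\varphi^\dagger$ of modal formulas, and a way of turning an arithmetical counterexample to $\varphi^\dagger$ into one to $\varphi$. Our second half is not purely propositional, since it needs new arithmetical sentences. The idea is to label every world of the classical model with a propositional substitution, so that $A$ counts as true at the world when that substitution makes $A$ a theorem of $\IPC$. Finitely many labels suffice, and they can be named by classical variables. The closest earlier work is \cite{Moj}, which also uses axioms $\Box A\to\Box B$ coming from admissibility, and models that combine Kripke semantics with propositional provability. No result of that paper is needed here.

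\section{Definitions and Preliminaries}

The non-modal language has variables, $\wedge,\vee,\to$ and $\bot$. The language $\Lan_m$ adds unary operators $[0],\dots,[m]$, and we write $\Box$ for $[0]$. The language $\Lan_\rhd$ adds $\Box$ and a binary operator $\rhd$. A formula is {\em boxed} if its main connective is a modal operator. A {\em guard} is a propositional combination of boxed formulas and $\bot$. Empty conjunctions and disjunctions are $\top$ and $\bot$.

A non-modal rule $A/B$ is {\em admissible} if $\IPC\vdash\theta A$ implies $\IPC\vdash\theta B$ for every substitution $\theta$. {\em Visser's rules} are
\begin{equation}\label{visser}
(H\to A_{r+1}\vee A_{r+2})\vee C\ \Big/\ \bigvee_{j\leq r+2}(H\to A_j)\vee C,
\qquad H:=\bigwedge_{i\leq r}(A_i\to B_i).
\end{equation}

\begin{theorem}[\cite{Ryb,Iem01}]\label{basis}
Admissibility is decidable. A rule is admissible iff it is derivable in $\IPC$ extended by Visser's rules.
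\end{theorem}

\begin{definition}
We use the following axiom schemata, where $k<l$.
\begin{itemize}
\item[{\sf K}:] $[k](A\to B)\to([k]A\to[k]B)$.
\item[{\sf 4}:] $[k]A\to[k][k]A$.
\item[{\sf L}:] $[k]([k]A\to A)\to[k]A$.
\item[{\sf J1}:] $[k]A\to[l]A$.
\item[{\sf J2}:] $\neg[k]A\to[l]\neg[k]A$.
\item[{\sf P1}:] $\Box(A\to B)\to A\rhd B$.
\item[{\sf P2}:] $(A\rhd B\wedge B\rhd C)\to A\rhd C$.
\item[{\sf P3}:] $(A\rhd B\wedge A\rhd C)\to A\rhd(B\wedge C)$.
\item[{\sf P4}:] $A\rhd B\to(\Box A\to\Box B)$.
\item[{\sf P5}:] $A\rhd\Box A$.
\item[{\sf P6}:] $A\rhd B\to(\Box C\to A)\rhd(\Box C\to B)$.
\item[{\sf D}:] $M\vee\neg M$, for boxed $M$.
\item[{\sf V}:] $[k]A\to[k]B$ in $\Lan_m$, and $A\rhd B$ in $\Lan_\rhd$, whenever $A/B$ is a substitution instance of an admissible rule.
\end{itemize}
The logic $\GLP_m$ in $\Lan_m$ is classical logic with {\sf K}, {\sf 4}, {\sf L}, {\sf J1}, {\sf J2}; thus $\GL=\GLP_0$. The logic $\ILM$ in $\Lan_\rhd$ is classical logic with {\sf K}, {\sf 4}, {\sf L} and {\sf P1}--{\sf P6}. The rules are modus ponens and $A/\Box A$. From now on $\Lambda$ is one of these logics.

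The logic $\sL$ has the axioms of $\IPC$, the modal schemata and rules of $\Lambda$, and {\sf D} and {\sf V}. If $L$ is $\Lambda$ or $\sL$, then $L^{\sf S}$ is the closure under modus ponens of $L$, the schema $A\vee\neg A$, and the schemata $[k]A\to A$.
\end{definition}

Our $\ILM$ is the usual one written contrapositively: $A\rhd B$ stands for ``$\neg B$ interprets $\neg A$''. In all these logics provably equivalent formulas may replace each other. By Theorem~\ref{basis} and induction on derivations, {\sf V} may be restricted to the rules \eqref{visser}.

\begin{definition}
Let $\U$ be an r.e.\ theory and let $\alpha$ map variables to sentences of its language. The interpretation $\alpha_\U$ extends $\alpha$, commutes with the connectives, and satisfies:
\begin{itemize}
\item $\alpha_\U(\Box A):=\Prov_\U(\gn{\alpha_\U(A)})$;
\item for $k\geq1$, $\alpha_\U([k]A)$ says that $\U\vdash\pi\to\alpha_\U(A)$ for some true $\Pi_k$-sentence $\pi$;
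\item $\alpha_\U(A\rhd B)$ says that for every $\Sigma_1$-sentence $\sigma$, if $\U\vdash\sigma\to\alpha_\U(A)$ then $\U\vdash\sigma\to\alpha_\U(B)$.
\end{itemize}
These are $\Sigma_1$-, $\Sigma_{k+1}$- and $\Pi_2$-sentences respectively. The set $\PL_m(\U,\U')$ consists of those $A\in\Lan_m$ with $\U'\vdash\alpha_\U(A)$ for all $\alpha$, and $\PL_\rhd(\U,\U')$ is defined likewise. With $\nat$ in place of $\U'$, we ask for truth.
\end{definition}

Let $B(\Sigma_k)$ be the class of propositional combinations of $\Sigma_k$-formulas. We need the classical theorems in the following form.

\begin{theorem}[\cite{Sol,Jap,Ign,Bek,Ber,Sha}]\label{classical}
Put $d:=m+1$ if $\Lambda=\GLP_m$, and $d:=2$ if $\Lambda=\ILM$.
\begin{enumerate}
\item If $\Lambda\nvdash A$, then $\PA\nvdash\alpha_\PA(A)$ for some $\alpha$ with values in $B(\Sigma_d)$.
\item If $\Lambda^{\sf S}\nvdash A$, then $\nat\not\models\alpha_\PA(A)$ for some $\alpha$ with values in $B(\Sigma_d)$.
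\item $\Lambda$ and $\Lambda^{\sf S}$ are decidable.
\end{enumerate}
\end{theorem}

The bound $d$ is the one given by the cited constructions. In each of them a variable is sent to a disjunction of sentences ``the limit of the Solovay function is $w$''. For $\ILM$ the function is primitive recursive, so these sentences are $\Sigma_2$. For $\GLP_m$ it has a $\Sigma_{m+1}$ graph and moves upwards in a finite order. Its limit is therefore $w$ iff it reaches $w$ and no node above $w$, which is a $B(\Sigma_{m+1})$ condition.

\subsection{Preliminaries from Arithmetic}\label{arith}

Fix $n\geq1$ and write $\T$ for $\T_n$. The language is $\{0,{\sf S},+,\cdot,\leq\}$, and $\bot$ counts as an atomic formula. The classes $\Sigma_k,\Pi_k$ are the cumulative prenex classes. The finitely many equality axioms are counted among the axioms of $\T$, so that $\IQC$ and $\CQC$ are pure intuitionistic and classical predicate logic. Call a formula {\em existential} if it is equivalent in $\T$ to a $\Sigma_{n+1}$-formula.

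Every statement in this subsection and in Section~\ref{rules} is {\em verifiable}: for fixed $n$ and fixed propositional formulas, $\PA$ proves it uniformly in the arithmetical formulas and derivations involved. The reason is that each proof is a primitive recursive construction of derivations, justified by induction on formulas, derivations or numbers.

\begin{lemma}\label{cons}
\begin{enumerate}
\item Every $B(\Sigma_n)$-formula and every $\Pi_n$-formula is decidable in $\T$ and existential. Existential formulas are closed under $\wedge$, $\vee$ and $\exists$.
\item If $\sigma,\tau$ are existential sentences and $\PA\vdash\sigma\to\tau$, then $\T\vdash\sigma\to\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item see \cite{ABHK,FK}. The second is a case of the conservation theorem of \cite{FK}. We recall the argument, to show that it is verifiable. Assume $\sigma,\tau\in\Sigma_{n+1}$, and let $A^\tau$ be the G\"odel--Gentzen translation of $A$ with $\tau$ in the role of $\bot$. Then $\HA\vdash\sigma^\tau\to\tau^\tau$. Induction on $A\in\Sigma_n\cup\Pi_n$ gives $\T\vdash A^\tau\lr A\vee\tau$. Here the case $\exists xB$ uses the decidability of $\exists xB$, and the case $\forall xB$ uses $\forall xB\vee\exists x\neg B$. It follows that $\T\vdash\sigma\to\sigma^\tau$ and $\T\vdash\tau^\tau\to\tau$.
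\end{proof}

\begin{lemma}[\cite{KL,Tro}]\label{refl}
For every formula $A$ we have $\HA\vdash\Prov_\IQC(\gn{A(\dot{\vec y})})\to A(\vec y)$ and $\PA\vdash\Prov_\CQC(\gn{A(\dot{\vec y})})\to A(\vec y)$.
\end{lemma}

The usual proof, by cut elimination and a partial truth definition, is uniform in $A$.

Let $O(x)$ be a $\Pi_n$-formula saying that $x$ codes a finite list of true $\Pi_n$-sentences. Let $F_0$ be a theorem of $\T$ that implies in $\IQC$ the equality axioms, enough arithmetic for formalized $\Sigma_1$-completeness, and the statement that if a concatenation of two lists satisfies $O$, then so do both lists. For a sentence $F$ put
\[
\triangle_FA:=\exists x\,\big(O(x)\wedge\Prov_\IQC(\gn{F\wedge O(\dot x)\to A})\big).
\]
The free variables of $A$ are replaced by dotted numerals, and so remain free in $\triangle_FA$. The formula $\triangle^c_FA$ is defined in the same way with $\CQC$. Below, $F$ ranges over sentences provable in $\T$ that imply $F_0$ in $\IQC$. ``For strong enough $F$'' means for all those that imply a suitable theorem of $\T$.

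\begin{lemma}\label{tri}
\begin{enumerate}
\item $\triangle_FA$ is existential and $\T\vdash\triangle_FA\to A$.
\item If $F,A_1,\dots,A_s\vdash_\IQC B$, then $\PA\vdash\bigwedge_i\triangle_FA_i\to\triangle_FB$. Moreover $\triangle_F$ commutes, provably in $\PA$, with substitution of terms.
\item If $A$ is existential, then $\PA\vdash A\to\triangle_FA$ for strong enough $F$.
\end{enumerate}
The same holds for $\triangle^c$, with $\PA$ and $\CQC$ in place of $\T$ and $\IQC$.
\end{lemma}
\begin{proof}
The first item follows from Lemmas~\ref{cons} and~\ref{refl}. For the second, concatenate the lists that witness the $\triangle_FA_i$. The claim about terms holds because $F_0$ evaluates closed terms. For the third, let $A(\vec u)$ be equivalent to $\exists y\,\pi(y,\vec u)$ with $\pi\in\Pi_n$. Let $F$ imply the theorem ``if $x$ is the list $\langle\gn{\pi(\dot y,\dot{\vec u})}\rangle$ and $O(x)$, then $A(\vec u)$''. If $\pi(y,\vec u)$ holds, this list satisfies $O$, and by $\Sigma_1$-completeness it witnesses $\triangle_FA$.
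\end{proof}

\section{Propositional rules of $\T_n$}\label{rules}

We prove two things: $\T$ is closed under the admissible rules, and $\T$ satisfies de Jongh's theorem. Both hold over arbitrary existential hypotheses. The tool is the formalized Aczel slash, which goes back to de Jongh and is applied to $\HA$ in \cite{Vis02}. We use it with the oracle $O$.

\subsection{The slash}

\begin{definition}
Given $F$ and sentences $H_1,\dots,H_r$ $(r\geq0)$, put $\nabla A:=\bigwedge_j\triangle_F(H_j\to A)$. Define $\sla A$ as follows:
\begin{itemize}
\item $\sla A:=A$ for atomic $A$, and $\sla$ commutes with $\wedge$, $\vee$ and $\exists$;
\item $\sla(A\to B):=(\sla A\to\sla B)\wedge\nabla(A\to B)$;
\item $\sla\forall xA:=\forall x\,\sla A\wedge\nabla\forall xA$.
\end{itemize}
\end{definition}

Items 2 and 3 of Lemma~\ref{tri} hold for $\nabla$ too. Call a formula {\em simple} if all its subformulas are existential. Every $\Sigma_{n+1}$-formula is simple. So is every axiom of $\T$ other than an induction axiom, because each of its subformulas is a theorem of $\T$ or lies in $B(\Sigma_n)$.

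\begin{lemma}\label{slash}
Let $E$ be a sentence provable in $\T$ and $\mathcal S$ a finite set of simple formulas. There is an $F$ such that, for all $H_1,\dots,H_r$:
\begin{enumerate}
\item $\PA\vdash\sla A\to\nabla A$ for every formula $A$;
\item $\PA\vdash\sla A\lr A$ for every $A\in\mathcal S$;
\item $\PA\vdash\sla E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a derivation of $E$. Add to $\mathcal S$ the axioms used in it that are not induction axioms. Choose $F$ so that it implies all the axioms used, and so that $\PA\vdash B\to\triangle_FB$ for every subformula $B$ of a member of $\mathcal S$.

The first item is an induction on $A$. Atomic formulas are handled by $\Sigma_1$-completeness, the cases $\to$ and $\forall$ hold by definition, and the others follow from Lemma~\ref{tri}.2. The second item is an induction on subformulas, since $B\to\nabla B$ makes the $\nabla$-conjuncts redundant.

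For the third, we first show that $\Gamma\vdash_\IQC A$ implies $\PA\vdash\bigwedge_{B\in\Gamma}\sla B\to\sla A$, by induction on a natural deduction derivation. For the introduction rules of $\to$ and $\forall$, the first conjunct of $\sla A$ comes from the induction hypothesis. The conjunct $\nabla A$ follows from the first item applied to $\Gamma$, together with Lemma~\ref{tri}.2. The rules that substitute a term use the fact that $\nabla$, and hence $\sla$, commutes with substitution. The remaining rules are immediate.

It remains to slash the axioms. Those in $\mathcal S$ are slashed by the second item. Consider an induction axiom $\forall\vec y\,(A(0)\wedge\forall x(A(x)\to A({\sf S}x))\to\forall xA)$. The $\nabla$-conjuncts of its outer quantifiers and of its main implication hold because $F$ implies the axiom. Assume that the premise is slashed. Induction in $\PA$ gives $\forall x\,\sla A$. By the first item $\nabla$ holds of the premise, and hence of $\forall xA$. Thus $\sla\forall xA$.
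\end{proof}

\subsection{Visser's rules}

For sentences $A,B$, write $A\preceq B$ if $\T\vdash\sigma\to A$ implies $\T\vdash\sigma\to B$ for every existential sentence $\sigma$. It suffices to test $\sigma\in\Sigma_{n+1}$.

\begin{theorem}\label{closure}
If $A/B$ is an arithmetical instance, by sentences, of an admissible rule, then $A\preceq B$.
\end{theorem}
\begin{proof}
We first show that $A\preceq B$ implies $A\vee C\preceq B\vee C$. Let $\T\vdash\sigma\to A\vee C$. Apply Lemma~\ref{slash} to this sentence, with $\mathcal S=\{\sigma\}$ and the single hypothesis $H_1=\top$. We get $\PA\vdash\sigma\to\triangle_FA\vee\triangle_FC$, and by Lemma~\ref{cons} this is provable in $\T$. Now $\triangle_FA$ is existential and implies $A$ in $\T$, so it implies $B$ in $\T$. Also $\triangle_FC$ implies $C$. Hence $\T\vdash\sigma\to B\vee C$.

Next let $H$ be as in \eqref{visser}, and let $\T\vdash\sigma\to(H\to A_{r+1}\vee A_{r+2})$. Apply Lemma~\ref{slash} with $\mathcal S=\{\sigma\}$ and the single hypothesis $H$. Reason in $\PA$, and suppose that $\sigma$ holds and that $\neg\nabla A_j$ for all $j\leq r+2$. Then no $A_j$ is slashed. Since $\nabla(A_i\to B_i)$ holds for $i\leq r$, we get $\sla H$. Together with $\sla\sigma$ this gives $\sla A_{r+1}\vee\sla A_{r+2}$, a contradiction. So
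\[
\PA\vdash\sigma\to\bigvee_{j\leq r+2}\triangle_F(H\to A_j).
\]
Lemmas~\ref{cons} and~\ref{tri} yield $\T\vdash\sigma\to\bigvee_j(H\to A_j)$.

Thus $\preceq$ holds for all instances of \eqref{visser}. For fixed $\sigma$, the set $\{E:\T\vdash\sigma\to E\}$ is therefore closed under $\IPC$ and Visser's rules. Apply Theorem~\ref{basis}.
\end{proof}

\subsection{De Jongh's theorem over existential hypotheses}

The next lemma is a variant of the familiar constructions of Orey sentences and partially conservative sentences \cite{Gua}. We give the proof because we need it to be verifiable.

\begin{lemma}\label{dial}
Let $K=\{0,\dots,N-1\}$. There are sentences $\kappa_j$ $(j\in K)$ and $\Sigma_{n+1}$-formulas $S_W(u)$ $(W\subseteq K)$ such that:
\begin{enumerate}
\item for existential sentences $\sigma$, if $\PA+\kappa_j\vdash\neg\sigma$ then $\PA\vdash\neg\sigma$;
\item $\PA+\kappa_j$ proves $\forall u\,S_W$ if $j\in W$, and refutes it if $j\notin W$.
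\end{enumerate}
\end{lemma}
\begin{proof}
Let $G_z$ be the conjunction of the first $z$ axioms of $\PA$, and let $\bar z$ be the remainder of $z$ modulo $N$. By the diagonal lemma choose the $\kappa_j$ so that, provably in $\PA$,
\[
\kappa_j\lr\text{``there is a least $z$ with $R(z)$, and $\bar z=j$''},\qquad
R(z):=\triangle^c_{G_z}\neg\kappa_{\bar z}.
\]
Here $z$ is a variable of $R$, and we may write $R(z)$ as $\exists x\,\rho(z,x)$ with $\rho\in\Pi_n$.

We claim that $\PA\vdash\neg R(z)$ for each number $z$. Assume this for all smaller numbers. Then in $\PA$ the sentence $R(z)$ implies $\kappa_{\bar z}$. By Lemma~\ref{refl} it also implies $\neg\kappa_{\bar z}$. This proves the claim.

Suppose $\PA+\kappa_j\vdash\neg\sigma$. Take $z$ with $\bar z=j$, so large that $G_z$ implies $\sigma\to\neg\kappa_j$ and is strong enough for Lemma~\ref{tri} applied to $\sigma$. Then $\PA\vdash\sigma\to R(z)$, whence $\PA\vdash\neg\sigma$.

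For the second item, choose $S_W$ so that $\forall u\,S_W$ is equivalent in $\PA$ to
\[
\forall z\,\forall x\,\big(\rho(z,x)\wedge\bar z\notin W\to\exists z'<z\;R(z')\big).
\]
If there is a least $z$ with $R(z)$, this holds exactly when $\bar z\in W$ for that $z$.
\end{proof}

\begin{theorem}\label{dejongh}
Let $\psi$ be non-modal with $\IPC\nvdash\psi$. There is a substitution $\flat$ of arithmetical sentences for variables such that, for every existential sentence $\sigma$,
\[
\T\vdash\sigma\to\psi^\flat\quad\Longrightarrow\quad\PA\vdash\neg\sigma.
\]
\end{theorem}
\begin{proof}
Take a finite Kripke model $(K,\prec,\Vdash)$ in which $\psi$ fails, and apply Lemma~\ref{dial} to $K$. Put $p^\flat:=\forall u\,S_{W(p)}$, where $W(p)$ is the set of nodes that force $p$. With $\chi$ ranging over the subformulas of $\psi$, let
\[
X_i:=\bigwedge\{\chi^\flat: i\Vdash\chi\},\qquad Y_i:=\bigvee\{\chi^\flat: i\nVdash\chi\}.
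\]
It is enough to prove, for every node $i$ and every $\sigma\in\Sigma_{n+1}$,
\begin{equation}\label{claim}
\T\vdash\sigma\to(X_i\to Y_i)\quad\Longrightarrow\quad\PA\vdash\neg\sigma .
\end{equation}
Assume \eqref{claim} for all $j\succ i$, and let $\T\vdash\sigma\to(X_i\to Y_i)$. Apply Lemma~\ref{slash} to this sentence. Let $\mathcal S$ consist of $\sigma$ and all the $S_W$, and let the hypotheses be the $X_j$ for $j\succ i$.

For $j\succ i$, the existential sentence $\triangle_F(X_j\to Y_j)$ implies $X_j\to Y_j$ in $\T$. By the induction hypothesis it is refutable in $\PA$. Hence, for each subformula $\chi$,
\begin{equation}\label{nabla}
\PA\text{ proves }\nabla\chi^\flat\text{ if all }j\succ i\text{ force }\chi,\text{ and refutes it otherwise.}
\end{equation}
Indeed, in the first case $\chi^\flat$ is a conjunct of every $X_j$, and in the second it is a disjunct of some $Y_j$.

We now show by induction on $\chi$ that $\PA+\kappa_i$ proves $\sla\chi^\flat$ if $i\Vdash\chi$, and refutes it otherwise.
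\begin{itemize}
\item For a variable $p$, the sentence $\sla p^\flat$ is equivalent to $p^\flat\wedge\nabla p^\flat$. Use Lemma~\ref{dial}.2, \eqref{nabla} and persistence.
\item The cases $\bot$, $\wedge$ and $\vee$ are immediate.
\item The node $i$ forces $\chi_1\to\chi_2$ iff all $j\succ i$ force it and $i\Vdash\chi_1$ implies $i\Vdash\chi_2$. By \eqref{nabla} and the induction hypothesis, these conditions match the two conjuncts of the slash.
\end{itemize}
So $\PA+\kappa_i$ proves $\sla X_i$ and $\neg\sla Y_i$. It also proves $\sigma\to\sla\sigma$ and $\sla(\sigma\to(X_i\to Y_i))$, and therefore $\neg\sigma$. By Lemma~\ref{dial}.1, $\PA\vdash\neg\sigma$.
\end{proof}

\begin{corollary}\label{admissible}
$\T_n$ is closed under all sentential instances of a propositional rule iff the rule is admissible in $\IPC$.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{closure}. For the other, if $\IPC\vdash\theta A$ and $\IPC\nvdash\theta B$, apply Theorem~\ref{dejongh} to $\theta B$ with $\sigma=\top$.
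\end{proof}

\section{Propositional Reductions}\label{prop}

Fix $\Lambda$ and a formula $\varphi$ of its language. In this section $\vdash$ without a system on its left means derivability in $\sL$.

\subsection{The translation}

Call $A$ {\em relevant} if it is $\varphi$ or an argument of a modal operator in $\varphi$. The {\em components} of $A$ are the boxed subformulas of $A$ that occur outside the scope of all modal operators. An {\em assignment} $v$ for $A$ maps the components to $\top$ and $\bot$. Let $A^v$ be the non-modal formula obtained by replacing them accordingly, and put
\[
\beta_v:=\bigwedge\{M:v(M)=\top\}\wedge\bigwedge\{\neg M:v(M)=\bot\}.
\]
By {\sf D}, $\sL$ proves that exactly one $\beta_v$ holds, and it proves $\beta_v\to(A\lr A^v)$.

Let $\Phi$ be the finite set of all conjunctions of sets of formulas of two kinds: variables of $\varphi$, and formulas $A^v$ with $A$ relevant. It contains $\top$, and it is closed under $\wedge$ up to equivalence. The {\em type} of a non-modal substitution $\theta$ is
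\[
\{\psi\in\Phi:\IPC\vdash\theta\psi\}.
\]
Let $\Ty$ be the finite set of all types. A type is {\em ground} if it is the type of a substitution with values in $\{\top,\bot\}$. For each $t\in\Ty$ choose a substitution $\theta_t$ of type $t$, with values in $\{\top,\bot\}$ if $t$ is ground.

Enumerate $\Ty$ as $t_1,\dots,t_N$ and take a variable $q_t$ for each type. Put
\[
Q_{t_i}:=q_{t_i}\wedge\bigwedge_{j<i}\neg q_{t_j}\quad(i<N),\qquad Q_{t_N}:=\bigwedge_{j<N}\neg q_{t_j}.
\]
Classically, exactly one $Q_t$ holds.

\begin{definition}
For relevant $A$ and boxed subformulas $M$ of $\varphi$, define $A^\dagger$ and $M^\ddagger$ simultaneously:
\begin{gather*}
A^\dagger:=\bigvee\{\beta_v^\ddagger\wedge Q_t:\ v\text{ an assignment for }A,\ t\in\Ty,\ A^v\in t\},\\
([k]A)^\ddagger:=[k]A^\dagger,\qquad(A\rhd B)^\ddagger:=A^\dagger\rhd B^\dagger .
\end{gather*}
Here $\beta_v^\ddagger$ is $\beta_v$ with each component $M$ replaced by $M^\ddagger$.
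\end{definition}

\subsection{Translating back}

For a modal formula $\chi$ and $t\in\Ty$, define simultaneously a guard $\chi[t]$ and a formula $\chi^\circ$:
\begin{itemize}
\item $q_t[t]:=\top$, and $x[t]:=\bot$ for every other variable $x$;
\item $(.)[t]$ commutes with $\bot,\wedge,\vee,\to$;
\item $([k]\chi)[t]:=[k]\chi^\circ$ and $(\chi_1\rhd\chi_2)[t]:=\chi_1^\circ\rhd\chi_2^\circ$;
\item $\displaystyle\chi^\circ:=\bigvee_{\psi\in\Phi}\Big(\psi\wedge\bigwedge_{t\ni\psi}\chi[t]\Big)$.
\end{itemize}
Informally, $\chi^\circ$ is the interior of $\chi$ in the topology on $\Ty$ generated by the sets $\{t:\psi\in t\}$. Note that $Q_s[t]$ is provable if $s=t$, and refutable otherwise.

\begin{lemma}\label{interior}
\begin{enumerate}
\item If $\vdash\chi[t]$ for all $t$, then $\vdash\chi^\circ$.
\item $\vdash(\chi_1\wedge\chi_2)^\circ\lr\chi_1^\circ\wedge\chi_2^\circ$ and $\vdash(\chi_1\to\chi_2)^\circ\to(\chi_1^\circ\to\chi_2^\circ)$.
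\item If $\mu$ is a guard, then $\mu[t]$ is a formula $\bar\mu$ independent of $t$, and we have $\vdash\bar\mu\to\mu^\circ$ and $\vdash(\mu\to\chi)^\circ\lr(\bar\mu\to\chi^\circ)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item use the disjunct with $\psi=\top$. For the second, $(.)^\circ$ is clearly monotone in the formulas $\chi[t]$. A type contains $\psi_1\wedge\psi_2$ iff it contains both conjuncts. Hence the $\psi_1$-disjunct of $\chi_1^\circ$ and the $\psi_2$-disjunct of $\chi_2^\circ$ together imply the $(\psi_1\wedge\psi_2)$-disjunct of $(\chi_1\wedge\chi_2)^\circ$. This gives the equivalence, and the implication follows by monotonicity.

For the third item argue by cases, using {\sf D}. Under $\bar\mu$, all $\mu[t]$ hold, and $(\mu\to\chi)[t]$ is equivalent to $\chi[t]$. Under $\neg\bar\mu$, all $(\mu\to\chi)[t]$ hold, so both sides of the equivalence hold.
\end{proof}

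\begin{lemma}\label{back}
If $\Lambda\vdash\chi$, then $\vdash\chi[t]$ for all $t\in\Ty$.
\end{lemma}
\begin{proof}
We use induction on the derivation. Guards are decidable in $\sL$, so classical tautologies translate into theorems. Modus ponens is trivial, and necessitation follows from Lemma~\ref{interior}.1. The translation of a modal axiom follows from an instance of the same schema in $\sL$:
\begin{itemize}
\item for {\sf J1}, {\sf P2} and {\sf P4}, it is such an instance;
\item for {\sf K}, {\sf P1} and {\sf P3}, use Lemma~\ref{interior}.2;
\item for {\sf 4}, {\sf J2} and {\sf P5}, use $\bar\mu\to\mu^\circ$, where $\mu$ is $[k]\chi$ or $\neg[k]\chi$;
\item for {\sf L} and {\sf P6}, use $(\mu\to\chi)^\circ\lr(\bar\mu\to\chi^\circ)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{inverse}
For every boxed subformula $M$ of $\varphi$, every relevant $A$ and every $t\in\Ty$,
\[
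\vdash M^\ddagger[t]\lr M\qquad\text{and}\qquad\vdash A^\dagger[t]\lr\bigvee\{\beta_v:A^v\in t\}.
\]
\end{lemma}
\begin{proof}
The second equivalence follows from the first for the components of $A$. We prove the first by induction on $M$. Let $A$ be an argument of $M$, so that the second equivalence is available for $A$. Put
\[
A_v^+:=\bigvee\{\psi\in\Phi:\text{every type that contains }\psi\text{ contains }A^v\}.
\]
Under $\beta_v$, the guard $A^\dagger[t]$ is provable if $A^v\in t$, and refutable otherwise. Therefore
\[
\vdash(A^\dagger)^\circ\lr\bigwedge_v(\neg\beta_v\vee A_v^+),\qquad
\vdash A\lr\bigwedge_v(\neg\beta_v\vee A^v).
\]
As $A^v$ is a disjunct of $A_v^+$, we have $\vdash A\to(A^\dagger)^\circ$. In the other direction, take fresh variables $b_v$ and consider the rule
\[
\bigwedge_v(b_v\vee A_v^+)\ \Big/\ \bigwedge_v(b_v\vee A^v).
\]
It is admissible. Indeed, if $\IPC\vdash\theta(b_v\vee A_v^+)$, then by the disjunction property either $\IPC\vdash\theta b_v$, or the type of $\theta$ contains a disjunct of $A_v^+$ and hence contains $A^v$.

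Substitute $\neg\beta_v$ for $b_v$ and apply {\sf V}. In $\Lan_m$ we get $\vdash[k](A^\dagger)^\circ\lr[k]A$. In $\Lan_\rhd$ we get $\vdash(A^\dagger)^\circ\rhd A$, and $\vdash A\rhd(A^\dagger)^\circ$ holds by {\sf P1}. By {\sf P2} and {\sf P4}, the two formulas are interchangeable as arguments of $\rhd$ and $\Box$. In both languages it follows that $\vdash M^\ddagger[t]\lr M$.
\end{proof}

\begin{theorem}\label{reduction}
\begin{enumerate}
\item If $\sL\nvdash\varphi$, then $\Lambda\nvdash\varphi^\dagger$.
\item If $(\sL)^{\sf S}\nvdash\varphi$, then $\Lambda^{\sf S}\nvdash Q_t\to\varphi^\dagger$ for some ground type $t$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\Lambda\vdash\varphi^\dagger$, and let $t$ be the type of the identity substitution. By Lemmas~\ref{back} and~\ref{inverse}, $\vdash\bigvee\{\beta_v:\IPC\vdash\varphi^v\}$. Each of these $\beta_v$ implies $\varphi$.

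(2) Take a classical truth assignment $e$ to the variables and boxed formulas that satisfies $(\sL)^{\sf S}$ and falsifies $\varphi$. Let $t:=\{\psi\in\Phi:e\models\psi\}$. This is the type of the substitution that sends each variable to its truth value, so it is ground. Call $\chi$ {\em true} if $e\models\chi[t]$. This is again a classical truth assignment, and by Lemma~\ref{back} all theorems of $\Lambda$ are true.

Suppose $[k]\chi$ is true. Then $e\models[k]\chi^\circ$, so $e\models\chi^\circ$. Hence for some $\psi\in\Phi$ we have $e\models\psi$ and $e\models\chi[s]$ for all $s\ni\psi$. Since $\psi\in t$, the formula $\chi$ is true. So all of $\Lambda^{\sf S}$ is true.

Clearly $Q_t$ is true. If $e\models\beta_v$, then $e$ falsifies $\varphi^v$, so $\varphi^v\notin t$. By Lemma~\ref{inverse}, $\varphi^\dagger$ is not true.
\end{proof}

\section{Arithmetical Completeness}\label{complete}

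Let $d$ be the number attached to $\Lambda$ in Theorem~\ref{classical}, and assume $n\geq d$. Then the interpretation of every boxed formula is a $\Sigma_n$- or $\Pi_n$-sentence. Hence the interpretation of every guard is existential, and is decidable in $\T=\T_n$.

\subsection{Soundness}

\begin{theorem}\label{sound}
If $\sL\vdash A$, then $\T\vdash\alpha_\T(A)$ for all $\alpha$. If $(\sL)^{\sf S}\vdash A$, then $\nat\models\alpha_\T(A)$ for all $\alpha$.
\end{theorem}
\begin{proof}
The schema {\sf D} and the two rules are clear. All other modal axioms are guards, so by Lemma~\ref{cons} it is enough to prove their interpretations in $\PA$.
\begin{itemize}
\item {\sf K}, {\sf J1} and {\sf P1}--{\sf P4} are immediate from the definitions.
\item {\sf 4} and {\sf J2} follow from formalized completeness: true $\Sigma_{k+1}$-sentences are provable in $\T$ from true $\Pi_k$-sentences. For {\sf J2}, note that the negation of a $\Sigma_{k+1}$-sentence is equivalent in $\T$ to a $\Pi_{k+1}$-sentence.
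\item For {\sf P5}, let $\sigma\in\Sigma_1$ and $\T\vdash\sigma\to E$. Then $\T$ proves $\Prov_\T(\gn{\sigma\to E})$ and $\sigma\to\Prov_\T(\gn\sigma)$, and hence $\sigma\to\Prov_\T(\gn E)$.
\item {\sf P6} holds because the conjunction of a $\Sigma_1$-sentence and a provability statement is again $\Sigma_1$.
\item {\sf V} is the verified form of Theorem~\ref{closure}, as $\Sigma_1$-sentences and $\Pi_k$-sentences with $k<n$ are existential.
\end{itemize}
Finally {\sf L} follows from {\sf K}, {\sf 4}, necessitation and the diagonal lemma by L\"ob's argument, which is intuitionistic. The second claim follows because $\T$ is true in $\nat$.
\end{proof}

\subsection{Transferring counterexamples}

Fix $\varphi$ and keep the notation of Section~\ref{prop}. Let $\alpha$ have values in $B(\Sigma_n)$, and put $\lambda_t:=\alpha(Q_t)$. Then $\T$ proves that exactly one $\lambda_t$ holds. By the disjunction property, $\IPC$ does not prove
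\[
\psi_0:=\bigvee\{\theta_t\psi:\ t\in\Ty,\ \psi\in\Phi\setminus t\}.
\]
Let $\flat$ be the substitution that Theorem~\ref{dejongh} gives for $\psi_0$, and define
\[
\gamma(p):=\bigvee_{t\in\Ty}\big(\lambda_t\wedge(\theta_tp)^\flat\big).
\]
For an assignment $v$ for a relevant formula $A$, put $\delta_{v,t}:=\alpha_\PA(\beta_v^\ddagger)\wedge\lambda_t$. These sentences are existential and decidable, $\T$ proves that exactly one of them holds, and
\begin{equation}\label{dagger}
\alpha_\PA(A^\dagger)=\bigvee\{\delta_{v,t}:A^v\in t\}.
\end{equation}

\begin{lemma}\label{transfer}
Let $M$ be a boxed subformula of $\varphi$ and let $A$ be relevant.
\begin{enumerate}
\item $\T\vdash\gamma_\T(M)\lr\alpha_\PA(M^\ddagger)$.
\item $\T\vdash\delta_{v,t}\to\big(\gamma_\T(A)\lr(\theta_tA^v)^\flat\big)$ for all $v$ and $t$.
\item Verifiably, for every $\Sigma_{n+1}$-sentence $\sigma$,
\[
\T\vdash\sigma\to\gamma_\T(A)\quad\Longleftrightarrow\quad\PA\vdash\sigma\to\alpha_\PA(A^\dagger).
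\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use simultaneous induction. Assume the first item for the components of $A$. Under $\delta_{v,t}$, these components take the values prescribed by $v$, and $\gamma(p)$ is equivalent to $(\theta_tp)^\flat$. This gives the second item.

If $A^v\in t$, then $\IPC\vdash\theta_tA^v$, and so $\T\vdash\delta_{v,t}\to\gamma_\T(A)$. By \eqref{dagger}, $\T\vdash\alpha_\PA(A^\dagger)\to\gamma_\T(A)$. The direction from right to left in the third item now follows from Lemma~\ref{cons}.

Conversely, let $\T\vdash\sigma\to\gamma_\T(A)$ and $A^v\notin t$. Then $\theta_tA^v$ is a disjunct of $\psi_0$, so the second item gives $\T\vdash\sigma\wedge\delta_{v,t}\to\psi_0^\flat$. By Theorem~\ref{dejongh}, $\PA\vdash\neg(\sigma\wedge\delta_{v,t})$. This holds for all such pairs $v,t$, and therefore $\PA\vdash\sigma\to\alpha_\PA(A^\dagger)$. Apart from finitely many fixed derivations, we used only Lemma~\ref{cons} and Theorem~\ref{dejongh}. So the third item is verifiable.

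Finally, assume the third item for the arguments of $M$. The interpretation of $M$ depends only on which $\Pi_k$-sentences $(k<n)$, or which $\Sigma_1$-sentences, provably imply those arguments. Hence $\PA\vdash\gamma_\T(M)\lr\alpha_\PA(M^\ddagger)$. Both sides are existential, so Lemma~\ref{cons} gives the first item.
\end{proof}

\begin{theorem}\label{main}
\begin{enumerate}
\item For $m<n$, $\PL_m(\T_n,\T_n)={\sf s}\GLP_m$ and $\PL_m(\T_n,\nat)=({\sf s}\GLP_m)^{\sf S}$. In particular, ${\sf s}\GL$ is the provability logic of $\T_n$ for every $n\geq1$.
\item For $n\geq2$, $\PL_\rhd(\T_n,\T_n)={\sf s}\ILM$ and $\PL_\rhd(\T_n,\nat)=({\sf s}\ILM)^{\sf S}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Soundness is Theorem~\ref{sound}. Let $\sL\nvdash\varphi$. By Theorems~\ref{reduction} and~\ref{classical}, there is an $\alpha$ with values in $B(\Sigma_n)$ such that $\PA\nvdash\alpha_\PA(\varphi^\dagger)$. Lemma~\ref{transfer}.3 with $\sigma=\top$ gives $\T\nvdash\gamma_\T(\varphi)$.

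Now let $(\sL)^{\sf S}\nvdash\varphi$. The same two theorems give a ground type $t$ and an $\alpha$ such that $\lambda_t$ is true and $\alpha_\PA(\varphi^\dagger)$ is false. Let $v$ be the assignment for which $\delta_{v,t}$ is true. By \eqref{dagger}, $\varphi^v\notin t$. So $\theta_t\varphi^v$ is a formula without variables that is not provable in $\IPC$, and hence it is refutable. By Lemma~\ref{transfer}.2, $\gamma_\T(\varphi)$ is false.
\end{proof}

\begin{corollary}\label{decidable}
The logics $\sL$ and $(\sL)^{\sf S}$ are decidable and {\sf coNEXP}-hard.
\end{corollary}
\begin{proof}
By the disjunction property, $t\subseteq\Phi$ is a type iff the rule $\bigwedge t/\bigvee(\Phi\setminus t)$ is not admissible. So $\Ty$, the ground types and $\varphi^\dagger$ can be computed from $\varphi$. The proof of Theorem~\ref{main}, together with soundness, shows that both implications of Theorem~\ref{reduction} are equivalences. Decidability now follows from Theorem~\ref{classical}.3.

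For non-modal $A$ and $B$, each of these logics proves $\Box A\to\Box B$ iff $A/B$ is admissible, by {\sf V}, Theorem~\ref{sound} and Corollary~\ref{admissible}. Admissibility is {\sf coNEXP}-complete \cite{Jer}.
\end{proof}

\begin{remark}\label{incomparable}
Plainly ${\sf s}\GL\subseteq\GL$, and $p\vee\neg p\notin{\sf s}\GL$ by Theorem~\ref{dejongh}. The theorem $\Box\bot\vee\neg\Box\bot$ of ${\sf s}\GL$ is not valid for $\HA$, by the disjunction property. Conversely, Leivant's principle $\Box(A\vee B)\to\Box(\Box A\vee B)$ is valid for $\HA$ (see \cite{Vis02}) but fails for $\T_n$. With $A=\neg\Box\bot$ and $B=\Box\bot$, its premise is true, while its conclusion is equivalent to $\Box\Box\bot$.
\end{remark}

\section{The whole of $\GLP$}

The restriction $m<n$ serves only to make $[m]A$ decidable. It disappears if we continue the hierarchy by one step. Add a unary predicate $\Tr$ to the language. Let $\T_\omega$ be $\HA$ with induction for all formulas, the equality axiom for $\Tr$, the axiom $\forall x(\Tr(x)\vee\neg\Tr(x))$, and the finitely many Tarski clauses for arithmetical sentences, each written in its classically equivalent $\Pi_2(\Tr)$ form. Let $\CT$ be $\T_\omega$ with classical logic. Write ${\sf s}\GLP$ for the union of the ${\sf s}\GLP_m$, and $\PL_\omega$ for the version of $\PL_m$ with all the operators $[k]$. We regard $\nat$ as equipped with its truth predicate.

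\begin{theorem}\label{omega}
$\PL_\omega(\T_\omega,\T_\omega)={\sf s}\GLP$ and $\PL_\omega(\T_\omega,\nat)=({\sf s}\GLP)^{\sf S}$. Both logics are decidable.
\end{theorem}
\begin{proof}
In Sections~\ref{arith}, \ref{rules} and~\ref{complete}, replace $\T$, $\PA$, $\Pi_n$, $\Sigma_{n+1}$ by $\T_\omega$, $\CT$, $\Delta_0(\Tr)$, $\Sigma_1(\Tr)$, and let $B(\Sigma_n)$ be the class of all arithmetical formulas. Let $O(x)$ say that $x$ is an initial segment of the characteristic function of $\Tr$. The arguments depend on the theories only through the following facts.
\begin{itemize}
\item {\em Lemma~\ref{cons}.1.} The $\Delta_0(\Tr)$-formulas are decidable by induction. An arithmetical formula $A(\vec x)$ is equivalent to $\Tr(\gn{A(\dot{\vec x})})$, so it is decidable and existential.
\item {\em Lemma~\ref{cons}.2.} The same proof applies. We have $A^\tau\lr A\vee\tau$ for $A\in\Delta_0(\Tr)$, so each $\Pi_2(\Tr)$ axiom implies its own translation.
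\item {\em Lemmas~\ref{refl} and~\ref{tri}.} Reflection holds because induction is available for the whole language. Instead of concatenating two lists, take the longer segment; $F_0$ now says that $O$ is closed under initial segments. Item 3 of Lemma~\ref{tri} is formalized $\Sigma_1$-completeness relative to an oracle, proved as usual by induction on $\Delta_0(\Tr)$-formulas.
\item {\em Simplicity of the new axioms.} Each of their subformulas is a theorem or a $\Sigma_1(\Tr)$-formula.
\item {\em Theorem~\ref{classical}.} For $\GLP_m$ it holds for every sound r.e.\ extension of $\PA$ \cite{Ign,Bek}, and so for the arithmetical part of $\CT$.
\end{itemize}
All interpretations of boxed formulas are arithmetical. Hence the proof of Theorem~\ref{main}.1 applies for every $m$. In particular, each of the two logics agrees on $\Lan_m$ with its $m$-th fragment, which is decidable by Corollary~\ref{decidable}.
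\end{proof}

\section{Conclusion}

Table~\ref{table} collects the results. From $\T_1$ upwards, the provability logic no longer detects how much excluded middle the theory has, until $\PA$ is reached. Its modal part is classical, and what remains of intuitionistic logic is described exactly by the admissible rules.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Theory} & \textbf{Operators} & \textbf{Provable} & \textbf{True} & \textbf{Reference}\\
\hline\hline
$\T_n$, $n\geq1$ & $\Box$ & ${\sf s}\GL$ & $({\sf s}\GL)^{\sf S}$ & Theorem~\ref{main}\\
\hline
$\T_n$, $n>m$ & $[0],\dots,[m]$ & ${\sf s}\GLP_m$ & $({\sf s}\GLP_m)^{\sf S}$ & Theorem~\ref{main}\\
\hline
$\T_n$, $n\geq2$ & $\Box,\rhd$ & ${\sf s}\ILM$ & $({\sf s}\ILM)^{\sf S}$ & Theorem~\ref{main}\\
\hline
$\T_\omega$ & all $[k]$ & ${\sf s}\GLP$ & $({\sf s}\GLP)^{\sf S}$ & Theorem~\ref{omega}\\
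\hline
\end{tabular}
\caption{The logics characterized in this paper.}\label{table}
\end{table}

The reduction needs boxed formulas to be decidable. It therefore says nothing about the polymodal logic of $\HA$ itself, about the operator $[n]$ over $\T_n$, or about theories below $\T_1$ such as $\HA$ with excluded middle for $\Pi_1$-formulas only. We expect that those cases require combining the present translation with the relative admissibility of \cite{Moj}.

\end{document}
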